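\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\Span}{\operatorname{span}}

\numberwithin{equation}{section}
\title[A short proof of the index theorem for critical catenoids]
{A short proof of the index and nullity theorem\\
for critical spherical catenoids in hyperbolic three-space}
\author{Claude}
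\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 58J50, 34B24}
\keywords{Free boundary minimal surfaces, hyperbolic space, critical catenoid, Morse index, nullity, positive supersolution.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dorofeev and Pigazzini that the critical spherical catenoids in geodesic balls of hyperbolic three-space have Morse index four and nullity two, with kernel induced by rotations. The main difficulty is the positivity of the angular modes $k\ge2$. We obtain it from one explicit positive supersolution that satisfies the Robin condition exactly. Its verification needs only the maximum principle on an interval and is the same for all members of the family. The argument also gives positivity for every real frequency $k\ge\sqrt3$.
\end{abstract}

\maketitle

\section{Introduction}

Devyver \cite{Devyver}, Smith and Zhou \cite{SmithZhou}, and Tran \cite{Tran} showed that the critical catenoid in the Euclidean unit ball has Morse index four. Its analogues in $\HH^3$ form a family $\Sigma_a$, $a>\frac12$, of free boundary minimal annuli in geodesic balls, called critical spherical catenoids. They are compact pieces of the rotational surfaces of Mori \cite{Mori}; see also do Carmo and Dajczer \cite{doCarmoDajczer} and Li and Xiong \cite{LiXiong}.

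Medvedev \cite{Medvedev} proved that $\ind(\Sigma_a)\ge4$ and conjectured that equality holds. Pigazzini computed the contribution of the first angular mode \cite{PigRobin} and proved the conjecture for $a$ near $\frac12$ \cite{PigLocal}. The full statement, which follows, is the main theorem of Dorofeev and Pigazzini \cite[Theorem~1]{DP}. The purpose of this paper is to prove it more simply.

\begin{theorem}\label{thm:main}
Let $a>\frac12$, and let $\Sigma_a\subset\mathbb B(r)\subset\HH^3$ be the critical spherical catenoid of angular period $2\pi$ defined in Section~\ref{sec:geometry}. Then
\[
\ind(\Sigma_a)=4,\qquad \nul(\Sigma_a)=2.
\]
The two rotations about the center of $\mathbb B(r)$ that tilt the axis of $\Sigma_a$ have normal components forming a basis of the Robin kernel.
\end{theorem}

Let $\lambda_j(k)$ be the $j$th Robin eigenvalue of the Jacobi operator in angular mode $k$. It increases strictly with both $j$ and $k$, so the count reduces to three statements:
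\begin{equation}\label{eq:three}
\lambda_3(0)>0,\qquad \lambda_2(1)=0,\qquad \lambda_1(2)>0.
\end{equation}
The first two follow from Sturm's theorems and explicit functions found in \cite{DP} and \cite{PigRobin}, respectively. The third is the difficult one. In \cite{PigLocal} it is obtained for $a\le1$, and somewhat beyond, from a Picone identity based on the radius $B$ of the parallels. The proof for all $a$ in \cite[Sections~4 and~6]{DP} passes to a conformal coordinate and separates the cases $a\le1$ and $a>1$. In the second case it argues by contradiction, combining three Riccati comparisons, a lower bound for the boundary radius, and an integral inequality that is proved by factoring a cubic and estimating at an auxiliary point.

We replace all of these steps by one function. Let $h$ be the axial coordinate of the catenoid, scaled to agree with $B'$ on the boundary; primes are arclength derivatives along a meridian. For an explicit constant $\mu\in(0,1)$, the function $w=h'-\mu/B$ satisfies the Robin condition, and
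\[
w\ge B,\qquad B^2J_kw=(k^2-1)w-2\mu B,
\]
where $J_k$ is the Jacobi operator in mode $k$. Thus $w>0$ and $J_2w>0$, which gives $\lambda_1(2)>0$.

The new step is the use of $w$ as a supersolution, through the inequality $w\ge B$. The derivative of the axial coordinate already serves as a comparison solution in \cite{DP}, and Lemma~\ref{lem:comparison} below is a form of the Wronskian comparison in \cite[Section~4]{DP}. Bounding a first eigenvalue by a positive supersolution goes back to Barta \cite{Barta}. Geometrically, $w$ comes from a conformal vector field of the kind used by Wang and Xia \cite{WangXia}; see Remark~\ref{rem:conformal}.

Sections~\ref{sec:geometry} and~\ref{sec:spectral} recall the setting, in the notation of \cite{DP}. We take as known only the Gauss formula, the second variation formula and classical spectral theory; no result of \cite{DP,PigRobin,PigLocal} is assumed. Section~\ref{sec:consequences} records a consequence for multiple covers: the threshold frequency $k_*(a)$, located in $(1,2)$ in \cite{DP}, is less than $\sqrt3$.

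\section{Geometry of the catenoids}\label{sec:geometry}

Let $\HH^3$ be the sheet of $\{\langle X,X\rangle_L=-1\}\subset\RR^{3,1}$ through $e_0=(1,0,0,0)$, where $\langle X,Y\rangle_L=-X^0Y^0+X^1Y^1+X^2Y^2+X^3Y^3$. Given $a>\frac12$, put
\[
K=\sqrt{a^2-\tfrac14},\quad
B(s)=\sqrt{a\cosh(2s)-\tfrac12},\quad
A=\sqrt{1+B^2},\quad
\varphi(s)=\int_0^s\frac{K}{A^2B}\dd\sigma,
\]
and $v=B'$. From $Bv=a\sinh(2s)$ we get $(Bv)^2=B^4+B^2-K^2$ and $(Bv)'=2B^2+1$. Hence
\begin{equation}\label{eq:B}
v^2=1+B^2-\frac{K^2}{B^2},\qquad
v'=B+\frac{K^2}{B^3},\qquad
\Bigl(\frac vB\Bigr)'=\frac{2K^2}{B^4}-\frac1{B^2}.
\end{equation}
The complete catenoid is parametrized on $\RR\times(\RR/2\pi\mathbb Z)$ by
\[
X(s,\theta)=(g_0,\ g_1,\ B\cos\theta,\ B\sin\theta),\qquad
g_0=A\cosh\varphi,\quad g_1=A\sinh\varphi .
\]
The functions $B$ and $g_0$ are even. The functions $v$, $\varphi$, $g_1$ and
\begin{equation}\label{eq:g0prime}
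g_0'=\frac{Bv}{A}\cosh\varphi+\frac{K}{AB}\sinh\varphi
\end{equation}
are odd, and positive for $s>0$.

With $E_0=(\cosh\varphi,\sinh\varphi,0,0)$, $E_1=(\sinh\varphi,\cosh\varphi,0,0)$ and $E_r=(0,0,\cos\theta,\sin\theta)$, the vectors
\[
X=AE_0+BE_r,\qquad
X_s=\frac{Bv}AE_0+\frac K{AB}E_1+vE_r,\qquad
\nu:=\frac KAE_0-\frac vAE_1+\frac KBE_r
\]
and $X_\theta/B$ form a Lorentz-orthonormal frame, by \eqref{eq:B}. So the induced metric is $ds^2+B^2d\theta^2$, and $\nu$ is a unit normal. Since $\nu_\theta=(K/B^2)X_\theta$, the coordinate directions are principal, and comparing $E_r$-components gives
\begin{equation}\label{eq:weingarten}
\nu_s=-\frac K{B^2}X_s .
\end{equation}
Therefore $X$ is minimal, with $|\II|^2=2K^2/B^4$. The trace of the Gauss formula is then $\Delta X=2X$, whose first two components read
\begin{equation}\label{eq:g}
(Bg_i')'=2Bg_i,\qquad i=0,1.
\end{equation}

\subsection{The free boundary piece}

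The time component of the normal is the even function
\begin{equation}\label{eq:n}
n=\nu^0=\frac{K\cosh\varphi-v\sinh\varphi}{A}.
\end{equation}
On $[0,\infty)$ the product $v\tanh\varphi$ increases strictly from $0$ to $\infty$. Thus $n$ has a unique positive zero $S$, and $n>0$ on $(-S,S)$. The critical spherical catenoid $\Sigma_a$ is the part $|s|\le S$ of the surface. Define $r>0$, $c$, $B_0$ and $v_0$ by
\[
\cosh r=g_0(S),\qquad c=\coth r,\qquad B_0=B(S),\qquad v_0=v(S).
\]
By \eqref{eq:g0prime}, $\Sigma_a$ lies in the geodesic ball $\mathbb B(r)=\{X^0\le\cosh r\}$ centered at $e_0$.

In the frame above, $e_0=g_0X-g_0'X_s-n\nu$. Taking Lorentz norms at $s=S$ gives $g_0'(S)=\sinh r$, and so $X_s=cX-e_0/\sinh r$ there. This vector is the outward unit normal of $\partial\mathbb B(r)$, as the free boundary condition requires. In components,
\begin{equation}\label{eq:boundary}
g_0'(S)=\sinh r,\qquad g_1'(S)=c\,g_1(S),\qquad v_0=cB_0 .
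\end{equation}

\section{The second variation and the radial problems}\label{sec:spectral}

For variations with normal component $u$ that keep the boundary on $\partial\mathbb B(r)$, the second variation of area is
\[
Q[u]=\int_{\Sigma_a}\bigl(|\nabla u|^2+(2-|\II|^2)u^2\bigr)-c\int_{\partial\Sigma_a}u^2 ;
\]
see \cite{Tran,Medvedev}. This is the quadratic form of $J=-\Delta+2-|\II|^2$ with the Robin condition $\partial_\eta u=cu$, where $\eta$ is the outward conormal. The spectrum is discrete, $\ind(\Sigma_a)$ is the total multiplicity of its negative part, and $\nul(\Sigma_a)$ is the multiplicity of zero.

On functions $u(s)\cos k\theta$ and $u(s)\sin k\theta$, the operator $J$ acts through
\begin{equation}\label{eq:Jk}
J_ku=Lu+\Bigl(\frac{k^2}{B^2}-\frac{2K^2}{B^4}\Bigr)u,
\qquad\text{where}\quad Lu=-u''-\frac vBu'+2u,
\end{equation}
and the boundary condition becomes
\begin{equation}\label{eq:Robin}
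u'(\pm S)=\pm c\,u(\pm S).
\end{equation}
For an even or odd function it suffices to check \eqref{eq:Robin} at $S$. In particular, $B$ satisfies \eqref{eq:Robin}, by \eqref{eq:boundary}.

For real $k\ge0$, let $\lambda_1(k)<\lambda_2(k)<\cdots$ be the eigenvalues of $J_k$ under \eqref{eq:Robin}. Expanding the eigenfunctions of $J$ in Fourier series shows that the spectrum of $J$ consists of the $\lambda_j(0)$, each counted once, and the $\lambda_j(k)$ with $k=1,2,\dots$, each counted twice.

Each radial problem is a regular Sturm--Liouville problem with weight $B>0$ and separated boundary conditions. We use three classical facts; see \cite{Zettl}.
\begin{enumerate}
\item[(S1)] \emph{Oscillation.} The eigenvalue $\lambda_j(k)$ is simple, and its eigenfunction has exactly $j-1$ zeros in $(-S,S)$.
\item[(S2)] \emph{Comparison.} If $J_ky=\lambda y$ and $J_kz=\tilde\lambda z$, with $y\not\equiv0$ and $\lambda<\tilde\lambda$, then $z$ vanishes between any two zeros of $y$. No boundary condition is needed here.
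\item[(S3)] \emph{Monotonicity.} Each $\lambda_j(k)$ is continuous and strictly increasing in $k\ge0$. This follows from the min--max principle, since $J_k-J_\ell=(k^2-\ell^2)/B^2$.
\end{enumerate}
Finally, the last identity in \eqref{eq:B} allows us to write $J_1$ as
\begin{equation}\label{eq:J1}
J_1u=2u-\Bigl(\frac{(Bu)'}{B}\Bigr)'.
\end{equation}

\section{A comparison inequality}\label{sec:comparison}

Rescale the axial coordinate by setting $h=v_0\,g_1/g_1(S)$. This function is odd, and \eqref{eq:g} and \eqref{eq:boundary} give
\begin{equation}\label{eq:h}
(Bh')'=2Bh,\qquad h(S)=v_0,\qquad B_0h'(S)=v_0^2 .
\end{equation}

\begin{lemma}\label{lem:comparison}
On $[0,S]$ one has $h\le v$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, $v''=v-3K^2v/B^4$ and $vv'/B=v+K^2v/B^4$. Since $Lh=0$, the difference $d=v-h$ satisfies
\[
Ld=\frac{2K^2v}{B^4}\ge0\quad\text{on }[0,S],\qquad d(0)=d(S)=0.
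\]
At a negative interior minimum we would have $d'=0$ and $d''\ge0$, hence $Ld\le2d<0$. So $d\ge0$.
\end{proof}

\section{The two lowest modes}\label{sec:lowmodes}

The next two propositions are due to \cite{DP} and \cite{PigRobin}, respectively. We prove them with the functions used there.

\begin{proposition}\label{prop:zero}
One has $\lambda_3(0)\ge2$.
\end{proposition}

\begin{proof}
By \eqref{eq:weingarten}, $n'=-Kg_0'/B^2$. From \eqref{eq:g0prime}, \eqref{eq:n} and $A^2-v^2=K^2/B^2$ we get $Bg_0-vg_0'=Kn/B$. Using \eqref{eq:g},
\[
-\frac{(Bn')'}B=\frac KB\Bigl(\frac{g_0'}B\Bigr)'
=\frac{2K}{B^3}\,(Bg_0-vg_0')=\frac{2K^2}{B^4}\,n,
\]
that is, $J_0n=2n$. By (S1), the third eigenfunction of $J_0$ has two zeros in $(-S,S)$. If $\lambda_3(0)<2$, then (S2) would give a zero of $n$ between them, whereas $n>0$ on $(-S,S)$.
\end{proof}

\begin{proposition}\label{prop:one}
One has $\lambda_2(1)=0$, with eigenfunction $g_0'$.
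\end{proposition}

\begin{proof}
Equations \eqref{eq:J1} and \eqref{eq:g} give $J_1g_0'=0$. The odd function $g_0'$ satisfies \eqref{eq:Robin}, because \eqref{eq:g} and \eqref{eq:boundary} give
\[
g_0''(S)=2\cosh r-c\sinh r=\cosh r=c\,g_0'(S).
\]
Its only zero is $s=0$, so it is the second eigenfunction by (S1).
\end{proof}

\section{Positivity of the higher modes}\label{sec:highermodes}

Define
\begin{equation}\label{eq:w}
w=h'-\frac\mu B,\qquad\text{where}\quad
\mu=v_0^2-B_0^2=1-\frac{K^2}{B_0^2}.
\end{equation}
The two expressions for $\mu$ agree by \eqref{eq:B}. Since $v_0=cB_0>B_0$, they show that $0<\mu<1$.

\begin{lemma}\label{lem:w}
The function $w$ satisfies \eqref{eq:Robin}, and on $[-S,S]$
\[
w\ge B,\qquad B^2J_kw=(k^2-1)w-2\mu B .
\]
\end{lemma}

\begin{proof}
Consider the even function $F=B(w-B)=Bh'-B^2-\mu$. By \eqref{eq:h},
\[
F'=2B(h-v),\qquad F(S)=F'(S)=0 .
\]
Thus $w$ and $B$ have the same value and the same derivative at $S$, and $w$ inherits \eqref{eq:Robin} from $B$. By Lemma~\ref{lem:comparison}, $F$ is nonincreasing on $[0,S]$. Hence $F\ge0$, which means $w\ge B$.

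Since $(Bw)'=2Bh$, formula \eqref{eq:J1} gives $J_1w=2w-2h'=-2\mu/B$. Adding $(k^2-1)w/B^2$ yields the formula for $J_kw$.
\end{proof}

\begin{proposition}\label{prop:higher}
If $k>\sqrt{1+2\mu}$, then $\lambda_1(k)>0$. In particular, this holds for all $k\ge\sqrt3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:w}, $w>0$ and $B^2J_kw\ge(k^2-1-2\mu)B>0$. By (S1), the first eigenfunction $y$ of $J_k$ may be taken positive on $(-S,S)$. Both $y$ and $w$ satisfy \eqref{eq:Robin}, so the boundary term $B(wy'-yw')$ in Green's formula vanishes at $\pm S$. Therefore
\[
\lambda_1(k)\int_{-S}^SB\,yw\dd s=\int_{-S}^SB\,y\,J_kw\dd s>0. \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:zero}, \ref{prop:one} and~\ref{prop:higher} establish \eqref{eq:three}, and (S3) gives $\lambda_2(0)<\lambda_2(1)=0$. This determines the sign of every eigenvalue:
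\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Mode & Multiplicity & $\lambda_1(k)$ & $\lambda_2(k)$ & $\lambda_j(k)$, $j\ge3$\\
\midrule
$k=0$ & $1$ & $-$ & $-$ & $+$\\
$k=1$ & $2$ & $-$ & $0$ & $+$\\
$k\ge2$ & $2$ & $+$ & $+$ & $+$\\
\bottomrule
\end{tabular}
\end{center}
Hence $\ind(\Sigma_a)=4$, $\nul(\Sigma_a)=2$, and $\ker J=\Span\{g_0'\cos\theta,\ g_0'\sin\theta\}$.

Let $e_0,\dots,e_3$ be the standard basis of $\RR^{3,1}$. The rotations about $e_0$ that tilt the axis are generated by $Z_j=X^1e_j-X^je_1$, $j=2,3$. Since $\nu^1=(K\sinh\varphi-v\cosh\varphi)/A$, formula \eqref{eq:g0prime} gives $Kg_1/B-B\nu^1=g_0'$. Consequently
\[
\langle Z_2,\nu\rangle_L=g_0'\cos\theta,\qquad
\langle Z_3,\nu\rangle_L=g_0'\sin\theta . \qedhere
\]
\end{proof}

\begin{remark}\label{rem:conformal}
The function $w$ has a geometric meaning, which the proof does not use. The vector field
\[
Y=\cosh r\,(X^0e_2+X^2e_0)-(e_2+X^2X)
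\]
on $\HH^3$ is a Killing field minus the gradient of the coordinate $X^2$, so it is conformal. It is tangent to $\partial\mathbb B(r)$, because $Y^0=X^2(\cosh r-X^0)$. From $n(S)=0$ and $v_0=cB_0$ we have $v_0g_1(S)=K\cosh r$ and $\mu=v_0^2/\cosh^2r$. Together with the identity $Kg_0/B-Bn=g_1'$, this gives
\[
\langle Y,\nu\rangle_L=\Bigl(\cosh r\;g_1'-\frac KB\Bigr)\cos\theta=\frac K\mu\,w\cos\theta .
\]
Wang and Xia \cite[Sections~3 and~4]{WangXia} use the Robin condition satisfied by normal components of such fields to construct test functions for stability. Here the radial factor of one of these functions, which belongs to mode one, is used as a supersolution in the higher modes.
\end{remark}

\section{A consequence for multiple covers}\label{sec:consequences}

Since $\lambda_1(1)<0<\lambda_1(2)$, property (S3) shows that $\lambda_1$ has a unique zero $k_*(a)\in(1,2)$. This is the threshold frequency of \cite[Section~8]{DP}.

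\begin{corollary}\label{cor:covers}
For every $a>\frac12$,
\[
1<k_*(a)^2\le3-\frac{2K^2}{B_0^2}<3 .
\]
For every integer $m\ge1$, the index of the $m$-fold cover of $\Sigma_a$ is at least $4m$ and at most $2m+2\lfloor\sqrt3\,m\rfloor$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:higher} gives $k_*(a)^2\le1+2\mu=3-2K^2/B_0^2$. The frequencies on the cover are $k=j/m$, $j=0,1,2,\dots$, counted twice when $j\ge1$. By \eqref{eq:three} and (S3), the operator $J_k$ has two negative eigenvalues for $0\le k<1$, one for $1\le k<k_*(a)$, and none for $k\ge k_*(a)$. The index of the cover is therefore
\[
4m+2\,\#\{j\in\mathbb Z: m<j<mk_*(a)\},
\]
and the set on the right has at most $\lfloor\sqrt3\,m\rfloor-m$ elements.
\end{proof}

The lower bound $4m$ was obtained in \cite{DP}. As recalled there, the non-rotational annuli of Cerezo \cite{Cerezo} bifurcate from multiple covers at frequencies in $(\sqrt2,\sqrt3)$, which is consistent with the bound $k_*(a)<\sqrt3$.

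\begin{thebibliography}{99}

\bibitem{Barta}
J.~Barta, \emph{Sur la vibration fondamentale d'une membrane}, C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem{Cerezo}
A.~Cerezo, \emph{Free boundary minimal annuli in geodesic balls of $\HH^3$}, arXiv:2502.20303.

\bibitem{Devyver}
B.~Devyver, \emph{Index of the critical catenoid}, Geom. Dedicata \textbf{199} (2019), 355--371.

\bibitem{doCarmoDajczer}
M.~do Carmo and M.~Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. \textbf{277} (1983), 685--709.

\bibitem{DP}
I.~Dorofeev and A.~Pigazzini, \emph{Index and nullity of critical spherical catenoids in hyperbolic three-space}, arXiv:2610.35651.

\bibitem{LiXiong}
H.~Li and C.~Xiong, \emph{A gap theorem for free boundary minimal surfaces in geodesic balls of hyperbolic space and hemisphere}, J. Geom. Anal. \textbf{28} (2018), 3171--3182.

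\bibitem{Medvedev}
V.~Medvedev, \emph{On free boundary minimal submanifolds in geodesic balls in $\HH^n$ and $\mathbb S^n_+$}, arXiv:2311.02409.

\bibitem{Mori}
H.~Mori, \emph{Minimal surfaces of revolution in $H^3$ and their global stability}, Indiana Univ. Math. J. \textbf{30} (1981), 787--794.

\bibitem{PigRobin}
A.~Pigazzini, \emph{Robin nullity in mode $|k|=1$ and asymptotic radius of the critical spherical catenoid}, arXiv:2605.11244.

\bibitem{PigLocal}
A.~Pigazzini, \emph{Analytic local resolution of Medvedev's Morse index conjecture for the critical spherical catenoid in $\HH^3$}, arXiv:2605.13562.

\bibitem{SmithZhou}
G.~Smith and D.~Zhou, \emph{The Morse index of the critical catenoid}, Geom. Dedicata \textbf{201} (2019), 13--19.

\bibitem{Tran}
H.~Tran, \emph{Index characterization for free boundary minimal surfaces}, Comm. Anal. Geom. \textbf{28} (2020), 189--222.

\bibitem{WangXia}
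G.~Wang and C.~Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. \textbf{374} (2019), 1845--1882.

\bibitem{Zettl}
A.~Zettl, \emph{Sturm--Liouville Theory}, Mathematical Surveys and Monographs, vol.~121, American Mathematical Society, Providence, RI, 2005.

\end{thebibliography}

\end{document}
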